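\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[UKenglish]{babel}

\def\R{\mathbb{R}} \def\C{\mathbb{C}} \def\H{\mathbb{H}}
\def\O{\mathbb{O}} \def\I{\mathbb{I}} \def\f{\varphi}
\def\inv{^{-1}}
\renewcommand\ge{\geqslant}
\renewcommand\le{\leqslant}
\newcommand\fso{\mathfrak{so}}
\newcommand\fn{\mathfrak{n}}
\newcommand\fp{\mathfrak{p}}
\newcommand\fm{\mathfrak{m}}
\newcommand\fz{\mathfrak{z}}
\DeclareMathOperator{\lt}{L}
\DeclareMathOperator{\rt}{R}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\gl}{GL}
\DeclareMathOperator{\Atp}{Atp}
\DeclareMathOperator{\Tder}{Tder}
\DeclareMathOperator{\tr}{tr}

\newtheorem{thm}{Theorem}
\newtheorem{lma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{exa}[thm]{Example}

\title{Ternary derivations and Hurwitz algebras: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

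\begin{document}

\begin{abstract}
Darp\"o and P\'erez Izquierdo proved that a unital real division algebra is a Hurwitz
algebra as soon as one component of its Lie algebra of ternary derivations contains a
conjugate of its space of left, or right, multiplication operators. They asked for a more
direct argument.

We give one, based on a trace identity and a dimension count. It needs neither the
classification of simple Lie algebras nor their representation theory, and it does not use
that real division algebras have dimension 1, 2, 4 or 8.
\end{abstract}

\maketitle

\section{Introduction}
\emph{Throughout, vector spaces are real and of finite dimension.}

\medskip

Let $A\ne0$ be an algebra, not assumed associative, and write $\lt_x(y)=xy=\rt_y(x)$. One
calls $A$ a \emph{division algebra} when $\lt_x$ and $\rt_x$ are invertible for every
$x\ne0$. Composing the two arguments and the value of the product with invertible linear
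maps produces the \emph{isotopes} of $A$. A unital division algebra is a \emph{Hurwitz
algebra} if $\|xy\|=\|x\|\,\|y\|$ for some Euclidean norm. By Hurwitz's theorem \cite{Hu},
it is then one of $\R$, $\C$, $\H$ and $\O$.

Belousov \cite{Be} showed that suitable identities force a quasigroup to be isotopic to a
group. Darp\"o and P\'erez Izquierdo \cite{DP12,DP15} found a counterpart for real division
algebras. Many identities give rise to families of autotopies, and hence to ternary
derivations, and their main theorem (Theorem~\ref{thm:main} below) recognises the Hurwitz
algebras from these derivations. The proof in \cite[Section~6]{DP12} starts from the
theorem that the dimension is 1, 2, 4 or 8 \cite{BM,Ke}, and draws on most of the structure
theory of Jim\'enez-Gestal and P\'erez-Izquierdo \cite{JP}. It then goes through the
possible simple ideals of the Lie algebra of ternary derivations, of types $G_2$,
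$\mathrm{su}(3)$, $B_2$ and $\mathrm{su}(2)$. Type $B_2$ calls for decompositions of tensor
products and for models built from local triality. At the end of \cite[Section~4]{DP12} the
authors ask for a simpler proof. We know of no other proof in the literature.

The argument given here has four steps.
\begin{enumerate}
\item For a suitable inner product, the traceless left multiplications form a space $V$ of
  skew-symmetric maps.
\item A trace identity expresses all ternary derivations in terms of $V$. This settles one
  of the three cases of the theorem.
\item In the other two cases, a dimension count removes the conjugation from the
  hypothesis.
\item It follows that every element of $V$ has scalar square, which is the composition law.
\end{enumerate}
Apart from linear algebra and the basic correspondence between Lie groups and Lie algebras,
we use three standard facts: a compact linear group preserves an inner product; an
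associative real division algebra is $\R$, $\C$ or $\H$ (Frobenius); and spheres of
dimension at least two are simply connected. No result of \cite{DP12,DP15,JP} is assumed.

The compactness behind step (1) is known. It goes back to H\"ahl's work on translation
planes \cite{Ha}, and appears for ternary derivations in \cite{JP}; we include a proof. The
centraliser of the left multiplications, which enters step (3), is also used in
\cite{DP12}. The equivalence between scalar squares and the composition law is Hurwitz's
\cite{Hu}.

Section~\ref{sec:qgi} states the theorem and recalls how it is applied to identities.
Section~\ref{sec:proof} contains the proof.

As for notation, $\I$ is the identity map, and a map is \emph{scalar} if it lies in $\R\I$.
We put $\lt_A=\{\lt_x\mid x\in A\}$, $\rt_A=\{\rt_x\mid x\in A\}$, $x/y=\rt_y\inv(x)$ and
$x\backslash y=\lt_x\inv(y)$. For linear maps, $[X,Y]=XY-YX$ and $\{X,Y\}=XY+YX$. Once $A$
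has an inner product, $X^t$ is the adjoint of $X$, and $\fso(A)$ is the Lie algebra of
skew-symmetric maps.

\section{Autotopies and quasigroup identities} \label{sec:qgi}

The group of \emph{autotopies} and the Lie algebra of \emph{ternary derivations} of an
algebra $A$ are
\begin{align*}
\Atp(A)&=\{(\f_1,\f_2,\f_3)\in\gl(A)^3\mid \f_1(xy)=\f_2(x)\f_3(y)\ \text{for all }x,y\},\\
\Tder(A)&=\{(d_1,d_2,d_3)\in\End(A)^3\mid d_1(xy)=d_2(x)y+xd_3(y)\ \text{for all }x,y\},
\end{align*}
with componentwise operations. The second is the Lie algebra of the first. For
$\iota\in\{1,2,3\}$, the $\iota$th components of the ternary derivations form a Lie
subalgebra $\Tder(A)_\iota$ of $\End(A)$.

\begin{thm}[{\cite[Theorem~25]{DP12}}] \label{thm:main}
Let $A$ be a real division algebra with a unit element. Suppose that
\[
h\lt_Ah\inv\subseteq\Tder(A)_\iota \qquad\text{or}\qquad h\rt_Ah\inv\subseteq\Tder(A)_\iota
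\]
for some $h\in\gl(A)$ and some $\iota\in\{1,2,3\}$. Then $A$ is a Hurwitz algebra.
\end{thm}

The theorem is applied through the following consequence. Both it and its derivation come
from \cite[Proposition~24 and Corollary~26]{DP12}.

\begin{cor} \label{cor:main}
Let $A$ be a real division algebra, $0\ne e\in A$ and $x*y=(x/e)(e\backslash y)$. Let
$x\mapsto\Phi(x)\in\Atp(A)$ be defined near $e$ and differentiable at $e$. If one component
of $\Phi(x)$ has the form $fM_x^\epsilon g$, with fixed $f,g\in\gl(A)$, $M\in\{\lt,\rt\}$
and $\epsilon=\pm1$, then $(A,*)$ is a Hurwitz algebra.
\end{cor}

\begin{proof}
Let $\iota$ be the index of that component. Consider $\Phi(x)\Phi(e)\inv$ if $\epsilon=1$,
and $\Phi(x)\inv\Phi(e)$ if $\epsilon=-1$. Its $\iota$th component is $kM_xM_e\inv k\inv$,
where $k=f$ or $k=g\inv$ respectively. Differentiation at $e$ gives
$kM_AM_e\inv k\inv\subseteq\Tder(A)_\iota$. The division algebra $(A,*)$ has unit element
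$e^2$, and its spaces of left and right multiplications are $\lt_A\lt_e\inv$ and
$\rt_A\rt_e\inv$. Its ternary derivations are the triples
$(d_1,\rt_ed_2\rt_e\inv,\lt_ed_3\lt_e\inv)$ with $(d_1,d_2,d_3)\in\Tder(A)$. So
Theorem~\ref{thm:main} applies to $(A,*)$.
\end{proof}

\begin{exa}
The identity $x((xy)(xz))=(x^2(yx))z$, studied in \cite[Section~5]{DP12}, says that
$(\lt_x,\lt_{x^2}\rt_x\lt_x\inv,\lt_x\inv)$ is an autotopy for every $x\ne0$. A real
division algebra satisfying it is therefore an isotope of $\R$, $\C$, $\H$ or $\O$.
\end{exa}

\section{Proof of Theorem~\ref{thm:main}} \label{sec:proof}

Passing to the opposite algebra exchanges $\lt_A$ with $\rt_A$, and the second components
of ternary derivations with the third. So it is enough to treat left multiplications.

\medskip

\emph{From now on, $A$ is a division algebra of dimension $n$ with unit element $e$, and
$h\lt_Ah\inv\subseteq\Tder(A)_\iota$.}

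\medskip

The division property will be used in the following form:
\begin{equation} \label{eq:div}
\text{for every $y\ne0$, the map $\lt_A\to A$, $X\mapsto Xy$, is bijective.}
\end{equation}
In particular $A$ is irreducible under $\lt_A$, and $h\lt_Ah\inv y=A$ for every $y\ne0$.

\begin{lma} \label{lem:metric}
There is an inner product on $A$ for which $\lt_A\subseteq\R\I\oplus\fso(A)$.
\end{lma}

\begin{proof}
Let $K$ be the group of autotopies with $\det\f_2=\det\f_3=1$. The function $|\det\lt_x|$
is homogeneous of degree $n$ and positive for $x\ne0$, so
$B=\{x\mid|\det\lt_x|\le1\}$ is a compact neighbourhood of $0$. For an element of $K$, the
relation $\f_1\lt_x=\lt_{\f_2(x)}\f_3$ gives $\f_2(B)=|\det\f_1|^{1/n}B$. Comparing volumes,
we get $|\det\f_1|=1$ and $\f_2(B)=B$. Thus $\f_2$ is bounded on $K$. So is $\f_3$, by the
same argument with right multiplications, and hence so is $\f_1=\lt_{\f_2(e)}\f_3$. As $K$
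is closed in $\End(A)^3$, it is compact, and its $\iota$th components preserve an inner
product $(\cdot,\cdot)$.

Modulo the ternary derivations $(\I,\I,0)$ and $(\I,0,\I)$, any $d\in\Tder(A)$ satisfies
$\tr d_2=\tr d_3=0$. Then $\exp(td)\in K$ for all $t$, so $d_\iota$ is skew-symmetric for
$(\cdot,\cdot)$. Hence each $h\lt_xh\inv$ is a scalar plus a skew-symmetric map, and
$\langle u,v\rangle=(hu,hv)$ is the required inner product.
\end{proof}

Fix such an inner product, scaled so that $\|e\|=1$. Then
\[
\lt_A=\R\I\oplus V,\qquad\text{where } V=\lt_A\cap\,\fso(A).
\]
By irreducibility, a symmetric map that commutes with $V$ has a single eigenspace, and so
is scalar. Define
\begin{align*}
\fn&=\{N\in\fso(A)\mid [N,V]\subseteq V\},\\
C&=\{T\in V\mid \{T,S\}\in\R\I\ \text{for all }S\in V\},\\
\fp&=\fn+C.
\end{align*}

\begin{lma} \label{lem:tder}
Two maps $d_1,d_3$ are the first and third components of a ternary derivation if and only if
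\[
d_1=\alpha\I+N+T,\qquad d_3=\beta\I+N-T
\]
for some $\alpha,\beta\in\R$, $N\in\fn$ and $T\in C$. In particular,
$\Tder(A)_1=\Tder(A)_3=\R\I\oplus\fp$, and $\fp$ is a Lie algebra.
\end{lma}

\begin{proof}
The defining equation of a ternary derivation reads
\begin{equation} \label{eq:tder}
d_1\lt_x-\lt_xd_3=\lt_{d_2(x)}\qquad(x\in A).
\end{equation}
So a suitable $d_2$ exists precisely when $d_1X-Xd_3\in\lt_A$ for all $X\in\lt_A$. This
condition is unchanged if scalars are added to $d_1$ or $d_3$, and for $X=\I$ it says that
$d_1-d_3\in\lt_A$. We may therefore write
\[
d_1=P+N+T,\qquad d_3=P+N-T,
\]
with $P$ symmetric, $N$ skew-symmetric and $T\in V$. For $S\in V$ we have
\[
d_1S-Sd_3=[N,S]+\bigl([P,S]+\{T,S\}\bigr),
\]
where $[N,S]$ is skew-symmetric, while $[P,S]$ and $\{T,S\}$ are symmetric. The condition
thus becomes: $N\in\fn$, and
\begin{equation} \label{eq:sym}
[P,S]+\{T,S\}\in\R\I\qquad\text{for all }S\in V.
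\end{equation}
Clearly \eqref{eq:sym} holds if $P$ is scalar and $T\in C$. Conversely, assume
\eqref{eq:sym}. Multiplying by the traceless map $[P,S]$ and taking traces, we obtain
\[
\tr\bigl([P,S]^2\bigr)=-\tr\bigl((PS-SP)(TS+ST)\bigr)=\tr\bigl([P,T]S^2\bigr).
\]
For $S=T$ the right hand side is zero. As $[P,T]$ is symmetric, this forces $[P,T]=0$. Now
the right hand side is zero for every $S$, so $[P,S]=0$ for every $S\in V$. Hence $P$ is
scalar, and \eqref{eq:sym} gives $T\in C$.

Finally, $\fp$ is the traceless part of the Lie algebra $\Tder(A)_1$.
\end{proof}

\begin{lma} \label{lem:conj}
We have $V\subseteq\fp$.
\end{lma}

\begin{proof}
Suppose first that $\iota=2$. Since $h\lt_Ah\inv e=A$, every $x\in A$ equals $d_2(e)$ for
some ternary derivation. By \eqref{eq:tder} and Lemma~\ref{lem:tder},
$\lt_x=d_1-d_3\in\R\I\oplus C$. So $V=C\subseteq\fp$.

Now let $\iota\in\{1,3\}$. Denote by $\fm\subseteq\fso(A)$ the Lie algebra generated by
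$V$, and by $\fz$ the centraliser of $V$ in $\fso(A)$. Put $\fm'=h\fm h\inv$. We claim that
\begin{equation} \label{eq:squeeze}
\fm'+\fz\ \subseteq\ \fp\ \subseteq\ \fm+\fz .
\end{equation}
The space $hVh\inv$ is traceless, so it lies in $\fp$ by Lemma~\ref{lem:tder}, and hence so
does $\fm'$. Also $\fz\subseteq\fn$ and $C\subseteq\fm$. It remains to consider $N\in\fn$.
The trace form on $\fso(A)$ is definite and invariant; let $N'$ be the component of $N$
orthogonal to $\fm$. Since $N$ normalises $\fm$, we have
$[N',\fm]\subseteq\fm\cap\fm^\perp=0$. Thus $N'\in\fz$, which proves \eqref{eq:squeeze}.

\emph{Case 1: $\fm'\cap\fz$ commutes with $\fm'$.} Then
$h\inv(\fm'\cap\fz)h\subseteq\fm\cap\fz$. As $\dim\fm'=\dim\fm$, it follows that
$\dim(\fm'+\fz)\ge\dim(\fm+\fz)$. Both inclusions in \eqref{eq:squeeze} are therefore
equalities, and $V\subseteq\fm\subseteq\fp$.

\emph{Case 2: some $J\in\fm'\cap\fz$ does not commute with $\fm'$.} By Schur's lemma, the
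centraliser $D$ of $\lt_A$ in $\End(A)$ is an associative division algebra. It contains
$\fz$, and \eqref{eq:squeeze} gives
\[
0\ne[J,\fm']\subseteq[J,\fz]\subseteq[J,D].
\]
So $D\cong\H$ and $\dim[J,D]=2$.

The map $J'=hJh\inv$ commutes with $\fm'$, and in particular with $J$. Moreover $J^2$ is
symmetric and commutes with $V$, so it is scalar and $J'^2=J^2$. Hence $(J+J')(J-J')=0$.
Neither factor is zero, because $J$ does not commute with $\fm'$; so both are singular. Let
$F$ be either factor, and choose $y\ne0$ with $Fy=0$. For
$X\in h\lt_Ah\inv\subseteq\R\I+\fm'$ we get
\[
FXy=[F,X]y=[J,X]y\in[J,D]y .
\]
The vectors $Xy$ fill $A$, so $F$ has rank at most $2$. The two factors add up to the
invertible map $2J$, whence $n\le4$. Thus $A$ has dimension one over $D$, and the inclusion
$\lt_A\subseteq\End_D(A)$ of four-dimensional spaces is an equality. It follows that
$[V,V]\subseteq\lt_A\cap\,\fso(A)=V$, that is, $V\subseteq\fn\subseteq\fp$.
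\end{proof}

\begin{lma} \label{lem:square}
The square of every $S\in V$ is scalar.
\end{lma}

\begin{proof}
By Lemma~\ref{lem:conj}, $S=N+T$ with $T\in C$ and $N\in V\cap\fn$. Both $\{N,T\}$ and
$T^2$ are scalar, so it suffices to prove that $N^2$ is scalar.

Suppose that $C$ contains some $U\ne0$. Then $[N,U]\in C$, because $[N,U]\in V$ and
\[
\{[N,U],X\}=[N,\{U,X\}]-\{U,[N,X]\}\in\R\I\qquad\text{for all }X\in V.
\]
Hence $2NU=\{N,U\}+[N,U]\in\R\I\oplus C$. The product of an element of $\R\I\oplus C$ with
its adjoint is scalar, so $(NU)(NU)^t=NU^2N$ is scalar. Since $U^2$ is a non-zero scalar,
$N^2$ is scalar.

Suppose instead that $C=0$. Then $V\subseteq\fn$, so $V$ is a Lie algebra. We may assume
that $N\ne0$ and $n\ge3$, as skew-symmetric maps have scalar square when $n\le2$. Let $H$
be the connected Lie group of isometries of $A$ with Lie algebra $V$. By \eqref{eq:div},
$X\mapsto Xy$ maps $V$ bijectively onto $y^\perp$ for each $y$ in the unit sphere. So the
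orbits of $H$ on the sphere are open and the stabilisers are discrete. Thus $H$ is
transitive, and each orbit map is a covering of the sphere. The sphere being simply
connected, $H$ acts freely. Let $\pm\lambda\sqrt{-1}$ be the eigenvalues of $N$ of largest
modulus. Then $\exp(2\pi N/\lambda)\in H$ fixes a unit vector, and so equals $\I$. Every
eigenvalue of $N$ is therefore an integer multiple of $\lambda\sqrt{-1}$, and none is zero,
since $N\in\lt_A$ is invertible. Hence $N^2=-\lambda^2\I$.
\end{proof}

To finish, let $x\in A$ and write $\lt_x=\alpha\I+S$ with $S\in V$. By
Lemma~\ref{lem:square}, $\lt_x^t\lt_x=\alpha^2\I-S^2=c\,\I$ for some $c\in\R$. This means
that $\|xy\|^2=c\|y\|^2$ for all $y$, and $y=e$ gives $c=\|x\|^2$. So $A$ is a Hurwitz
algebra, and Theorem~\ref{thm:main} is proved. \qed

\begin{rmk}
For $\iota=2$, once the inner product was chosen, we only needed that $\Tder(A)_2\,e=A$.
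For $\iota=1,3$ transitivity is not enough, as is shown by one of the algebras with
symmetry of type $B_2$ (compare \cite{JP}). Let $V$ consist of the maps
\[
\H^2\to\H^2,\qquad y\mapsto\gamma y(i+j)+yv,
\]
where $\gamma$ is a traceless Hermitian matrix and $v\in\R j+\R k$. These maps are
skew-symmetric. If $\gamma$ has eigenvalues $\pm r$, then on its eigenspaces such a map is
right multiplication by $\pm r(i+j)+v$. So all non-zero elements of the eight-dimensional
space $\R\I\oplus V$ are invertible, and this space is $\lt_A$ for a unital division
algebra $A$. Here $\fn\supseteq\mathfrak{sp}(2)$. Lemma~\ref{lem:tder}, whose proof uses
only that $\lt_A=\R\I\oplus V$, gives $\Tder(A)_1\,y=\Tder(A)_3\,y=A$ for all $y\ne0$. But
for $r=1$ and $v=j$ the square of the above map has the two eigenvalues $-1$ and $-5$, so
$A$ is not a Hurwitz algebra.
\end{rmk}

\end{document}
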